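\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of minimizer via the ergodic theorem]
{Uniqueness of minimizer for countable Markov shifts via the ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi proved that, on a finitely irreducible countable Markov shift, the
level-2 rate function of a summable potential $\phi$ with summable variations
vanishes only at the Gibbs-equilibrium state, provided $\beta\phi$ is summable
for some $\beta<1$. We derive this theorem from one application of Jensen's
inequality and the ergodic theorem. The same test function gives a direct proof
of the equidistribution of weighted periodic points. The condition on $\beta$
serves only to make the Gibbs state an equilibrium state: the uniqueness of
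minimizer and the equidistribution hold without it.
\end{abstract}

\maketitle

\section{Introduction}

A level-2 large deviation principle (LDP) measures how unlikely it is for the
empirical measure of a long orbit to lie near a given measure $\nu$. The
exponential cost is the value $I(\nu)$ of a rate function, and the zeros of $I$
are called {\it minimizers}. For a H\"older potential on a mixing finite Markov
shift, the minimizers are exactly the equilibrium states \cite{Kif90}, and so
there is only one \cite{Bow75}.

For countable Markov shifts with Gibbs states, the LDP is due to Takahasi
\cite{Tak19}. His rate function is defined by a semi-continuous regularization
of the free energy, and regularization might create new zeros. In \cite{Tak20}
he showed that it does not, under a condition $\beta_\infty(\phi)<1$ on the tail
of the potential. The proof there establishes a restricted upper semi-continuity
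of entropy, by projecting to finite alphabets and approximating the potential by
locally constant ones. It then invokes the uniqueness of equilibrium state.

In this note we compare an arbitrary invariant measure with the Gibbs state on
the cylinders of one fixed length. The error in this comparison is bounded
independently of the length and of the measure, and the ergodic theorem is then
enough to conclude. We use no semi-continuity of entropy, no approximation of
the shift or the potential, and no tightness, spectral gap or LDP. The
uniqueness of equilibrium state is obtained along the way.

\subsection{Thermodynamic formalism for countable Markov shifts}
Let $S$ be a countable alphabet and $(t_{ab})_{a,b\in S}$ a matrix of zeros and
ones having a one in every row and every column. The left shift $\sigma$ acts on
the {\it countable Markov shift}
$$X=\{(x_i)_{i\geq0}\colon x_i\in S\text{ and }t_{x_ix_{i+1}}=1
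\text{ for all }i\geq0\},$$
which carries the product topology. Write $E^n$ for the set of words of length
$n$ that occur in $X$, and $E^*=\bigcup_{n\geq1}E^n$. The {\it $n$-cylinder}
$[\omega]$ of $\omega\in E^n$ is the set of points of $X$ beginning with
$\omega$. We call $X$ {\it finitely irreducible} if there is a finite set
$\Lambda\subset E^*$ such that any $\omega,\omega'\in E^*$ satisfy
$\omega\lambda\omega'\in E^*$ for some $\lambda\in\Lambda$. We call it
{\it finitely primitive} if one can take $\Lambda\subset E^N$ for some $N\geq1$.

For $\phi\colon X\to\mathbb R$ put $S_n\phi=\sum_{i=0}^{n-1}\phi\circ\sigma^i$
and $Z_n(\phi)=\sum_{\omega\in E^n}\sup_{[\omega]}e^{S_n\phi}$. We say that
$\phi$ is {\it summable} if $Z_1(\phi)<\infty$, in which case $\sup\phi<\infty$,
and we set
$$\beta_\infty(\phi)=\inf\{\beta\in\mathbb R\colon Z_1(\beta\phi)<\infty\}.$$
It has {\it summable variations} if
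$\sum_{n\geq1}\sup_{\omega\in E^n}\sup_{x,y\in[\omega]}|\phi(x)-\phi(y)|<\infty$.

Let $\mathcal M$ be the space of Borel probability measures on $X$ with the
weak*-topology, which is metrizable. Let $\mathcal M_\phi$ consist of the
shift-invariant $\nu\in\mathcal M$ with $\int\phi\,d\nu>-\infty$. With $h$ the
Kolmogorov--Sinai entropy, the {\it pressure} is
$$P(\phi)=\sup\left\{h(\nu)+\int\phi\,d\nu\colon\nu\in\mathcal M_\phi\right\},$$
and a measure attaining this supremum is an {\it equilibrium state}. A measure
$\mu\in\mathcal M$ is a {\it Gibbs state} if, for some $c\geq1$ and
$P\in\mathbb R$,
\begin{equation}\label{gibbs}
c^{-1}e^{S_n\phi(x)-nP}\leq\mu[x_0\cdots x_{n-1}]\leq c\,e^{S_n\phi(x)-nP}
\quad(x\in X,\ n\geq1).
\end{equation}
The only result we take from the thermodynamic formalism is the following
standard one, which also underlies the statements in \cite{Tak20}.

\begin{theorem}[\cite{MU03,Sar03,ILY20}]\label{known}
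If $X$ is finitely irreducible and $\phi$ is summable with summable variations,
then there is exactly one shift-invariant Gibbs state $\mu_\phi$. It is ergodic,
and its constant $P$ in \eqref{gibbs} satisfies
$P=\lim_{n}\frac1n\log Z_n(\phi)=P(\phi)$.
\end{theorem}

See \cite[Chapter 2]{MU03} for the variational principle, uniqueness and
ergodicity. For existence under summable variations, see \cite{Sar03} in the
mixing case and \cite[Section 5]{ILY20}, applied to the sequence $\{S_n\phi\}$,
in general. Ergodicity is in fact a consequence of uniqueness: if $A$ is
invariant and $\mu_\phi(A)>0$, then $\frac12(\mu_\phi+\mu_\phi(\cdot\,|A))$ is a
shift-invariant Gibbs state, which forces $\mu_\phi(A)=1$.

\subsection{Uniqueness of minimizer}
Define $F\colon\mathcal M\to[-\infty,0]$ by
$$F(\nu)=h(\nu)+\int\phi\,d\nu-P(\phi)\quad\text{for }\nu\in\mathcal M_\phi,$$
and $F=-\infty$ elsewhere. The rate function of \cite{Tak19,Tak20} is
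$$I(\nu)=-\inf_{\mathcal G\ni\nu}\sup_{\mathcal G}F,$$
where $\mathcal G$ runs over the open neighborhoods of $\nu$ in $\mathcal M$.
Since $F\leq0$ and $\mathcal M$ is metrizable,
\begin{equation}\label{zero}
I(\nu)=0\iff\text{some sequence $\nu_j\to\nu$ satisfies $F(\nu_j)\to0$.}
\end{equation}

\begin{theorem}\label{main}
Suppose that $X$ is finitely irreducible and that $\phi$ is summable with
summable variations. Then $\mu_\phi$ is the unique minimizer of $I$. If
$\beta_\infty(\phi)<1$, then $\mu_\phi$ is also the unique equilibrium state for
$\phi$.
\end{theorem}

This contains \cite[Theorem 1.1]{Tak20}, where $\beta_\infty(\phi)<1$ is assumed
throughout.

\begin{remark}
The hypothesis cannot be dropped from the last assertion. As observed in
\cite{Tak20}, if $\phi(x)=\log q_{x_0}$ on the full shift, with $(q_a)$ a
positive probability vector of infinite entropy, then
$\int\phi\,d\mu_\phi=-\infty$. In this example the minimizer is still unique,
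but there is no equilibrium state.
\end{remark}

\subsection{Weighted equidistribution}
Let ${\rm Per}_n=\{x\in X\colon\sigma^nx=x\}$ and
$\delta_x^n=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^ix}$.

\begin{theorem}\label{periodic}
Suppose that $X$ is finitely primitive and that $\phi$ is summable with summable
variations. Then
$$p_n=\frac{\sum_{x\in{\rm Per}_n}e^{S_n\phi(x)}\delta_x^n}
{\sum_{x\in{\rm Per}_n}e^{S_n\phi(x)}}$$
converges to $\mu_\phi$ in the weak*-topology as $n\to\infty$.
\end{theorem}

When $\beta_\infty(\phi)<1$, the limit is the equilibrium state by
Theorem~\ref{main}. We thus recover \cite[Theorem 1.2]{Tak20}, which is deduced
there from the LDP and applied to the Gauss and Bowen--Series maps.

\subsection{Related results}
Two other approaches to the uniqueness of minimizer are available. One is to
prove that the free energy is upper semi-continuous when the tail condition
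holds, as in Velozo \cite{Vel24} and Iommi and Velozo \cite{IV25}, and to use
the uniqueness of equilibrium state. Iommi, Riquelme and Velozo \cite{IRV26}
build on this work to obtain large deviation bounds and equidistribution on
general mixing shifts. The other is to bound the distance from $\nu$ to
$\mu_\phi$ by a multiple of $\sqrt{-F(\nu)}$. R\"uhr \cite{Ruh21} does so for
mixing shifts and locally H\"older potentials, using a spectral gap and
Pinsker's inequality; see also \cite{RS22,Max26}. These works give more than we
do in other directions, namely wider classes of shifts or rates of convergence,
and they require correspondingly heavier tools.

The ingredients of our proof are classical. Playing the entropy of $n$-cylinders
against the Gibbs bound is the idea of Bowen's proof of the uniqueness of
equilibrium state \cite{Bow74,Bow75}; for uniqueness theorems over countable
alphabets see \cite{MU03,KR14}. The Jensen step is the entropy inequality of
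Donsker and Varadhan \cite{DV75}, and relative entropy plays a similar role in
the variational principle for lattice systems \cite[Chapter 15]{Geo88}. The
point here is that, with a test function supplied by the ergodic theorem, these
ideas give an estimate uniform in the measure, which is what \eqref{zero} calls
for. The domination of periodic point measures in the proof of
Theorem~\ref{periodic} also goes back to Bowen \cite{Bow74}, and for regular
potentials that theorem is recalled as known in \cite{Sha}.

\section{Proofs of the main results}

From now on $X$ is finitely irreducible and $\phi$ is summable with summable
variations. We write $\mu=\mu_\phi$ and $P=P(\phi)$, and fix $c$ as in
\eqref{gibbs}. For a shift-invariant $\nu\in\mathcal M$ put
$$H_n(\nu)=-\sum_{\omega\in E^n}\nu[\omega]\log\nu[\omega]\in[0,\infty].$$
If $H_1(\nu)<\infty$, then the Kolmogorov--Sinai theorem gives
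$h(\nu)=\lim_nH_n(\nu)/n=\inf_nH_n(\nu)/n$. Otherwise every $H_n(\nu)$ is
infinite. In both cases $H_n(\nu)\geq nh(\nu)$.

Theorem~\ref{main} reduces to the following statement.

\begin{theorem}\label{stable}
Every sequence $\{\nu_j\}$ in $\mathcal M$ with $F(\nu_j)\to0$ converges to
$\mu$ in the weak*-topology.
\end{theorem}

\subsection*{Proof of Theorem \ref{main}}
By the definition of $P(\phi)$, sequences with $F(\nu_j)\to0$ exist. By
Theorem~\ref{stable} they all converge to $\mu$. Hence \eqref{zero} shows that
$\mu$ is a minimizer and that there is no other. Taking constant sequences, we
also see that any equilibrium state equals $\mu$.

It remains to check that $F(\mu)=0$ if $\beta_\infty(\phi)<1$. Choose $\beta<1$
with $Z_1(\beta\phi)<\infty$. As $\phi$ is bounded above,
$|\phi|e^{\phi}\leq Ke^{\beta\phi}$ for some constant $K$. So \eqref{gibbs} with
$n=1$ gives
$$\int|\phi|\,d\mu\leq\sum_{a\in S}\sup_{x\in[a]}|\phi(x)|\,\mu[a]
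\leq ce^{-P}KZ_1(\beta\phi)<\infty.$$
Taking logarithms in \eqref{gibbs} and integrating against $\mu$, we get
$$\left|H_n(\mu)+n\int\phi\,d\mu-nP\right|\leq\log c.$$
Thus $H_1(\mu)<\infty$, and dividing by $n$ and letting $n\to\infty$ gives
$F(\mu)=0$. \qed

\subsection{Preliminaries}\label{prelim}
To prove that $\nu_j\to\mu$, it suffices to show that $\nu_j[w]\to\mu[w]$ for
every $w\in E^*$. Indeed, an open set $U$ is a countable disjoint union of
cylinders, so Fatou's lemma gives $\varliminf_j\nu_j(U)\geq\mu(U)$, and the
Portmanteau theorem applies.

We therefore fix a word $w\in E^k$, and for $n\geq k$ define
$$u_n(x)=\left|\frac1{n-k+1}\sum_{i=0}^{n-k}1_{[w]}(\sigma^ix)-\mu[w]\right|.$$
The function $u_n$ takes values in $[0,1]$ and is constant on $n$-cylinders. By
Birkhoff's ergodic theorem, $u_n\to0$ $\mu$-almost everywhere. For every
shift-invariant $\nu\in\mathcal M$, the average inside the absolute value has
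$\nu$-integral $\nu[w]$, and so
\begin{equation}\label{test}
|\nu[w]-\mu[w]|\leq\int u_n\,d\nu.
\end{equation}

\subsection*{Proof of Theorem \ref{stable}}
Let $\nu\in\mathcal M_\phi$, $n\geq k$ and $t>0$. The ratio
$$R(x)=\frac{\mu[x_0\cdots x_{n-1}]}{\nu[x_0\cdots x_{n-1}]}$$
is defined $\nu$-almost everywhere. By the lower bound in \eqref{gibbs},
$$\log R(x)\geq-\log\nu[x_0\cdots x_{n-1}]+S_n\phi(x)-nP-\log c.$$
The first term on the right is non-negative and the others are $\nu$-integrable.
We may therefore integrate, and $H_n(\nu)\geq nh(\nu)$ yields
$$\int\log R\,d\nu\geq nF(\nu)-\log c.$$
On the other hand, by Jensen's inequality and because $u_n$ is constant on
$n$-cylinders,
$$\int(tu_n+\log R)\,d\nu\leq\log\int e^{tu_n}R\,d\nu
\leq\log\int e^{tu_n}d\mu.$$
Together with \eqref{test}, these two estimates give
\begin{equation}\label{key}
t\,|\nu[w]-\mu[w]|\leq\log c+\log\int e^{tu_n}d\mu-nF(\nu).
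\end{equation}

Now suppose $F(\nu_j)\to0$. Then $\nu_j\in\mathcal M_\phi$ for large $j$, and we
apply \eqref{key} to $\nu_j$. Letting $j\to\infty$ removes the last term.
Letting $n\to\infty$ next removes the middle term, by bounded convergence. What
is left is
$$t\varlimsup_{j\to\infty}|\nu_j[w]-\mu[w]|\leq\log c.$$
Since $t>0$ is arbitrary, $\nu_j[w]\to\mu[w]$. \qed

\subsection*{Proof of Theorem \ref{periodic}}
Let $\Lambda\subset E^N$ be as in the definition of finite primitivity, and let
$n>N$. The shift permutes ${\rm Per}_n$ and preserves $S_n\phi$ on it. Hence
$p_n$ is shift-invariant, and
$$p_n=\frac1{Q_n}\sum_{x\in{\rm Per}_n}e^{S_n\phi(x)-nP}\delta_x,
\quad\text{where}\quad Q_n=\sum_{x\in{\rm Per}_n}e^{S_n\phi(x)-nP}.$$
An $n$-cylinder $[\omega]$ contains at most one point of ${\rm Per}_n$, and by
\eqref{gibbs} the weight $e^{S_n\phi(x)-nP}$ of that point is at most
$c\mu[\omega]$. In particular $Q_n\leq c$.

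For a lower bound, take $\tau\in E^{n-N}$ and choose $\lambda\in\Lambda$ with
$\tau\lambda\tau\in E^*$. The point $x=\tau\lambda\tau\lambda\cdots$ lies in
${\rm Per}_n$, and different $\tau$ give different points. Applying
\eqref{gibbs} to $x\in[\tau]$ and to $\sigma^{n-N}x\in[\lambda]$, we find
$e^{S_n\phi(x)-nP}\geq c^{-2}\mu[\tau]\mu[\lambda]$. Summing over $\tau$ gives
$$Q_n\geq b:=c^{-2}\min_{\lambda\in\Lambda}\mu[\lambda]>0.$$
Consequently $p_n[\omega]\leq(c/b)\mu[\omega]$ for all $\omega\in E^n$. By
\eqref{test} and bounded convergence,
$$|p_n[w]-\mu[w]|\leq\int u_n\,dp_n\leq\frac cb\int u_n\,d\mu\longrightarrow0.$$
As $w$ is arbitrary, $p_n\to\mu$ by Section~\ref{prelim}. \qed

\end{document}
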